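\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Lap}{\bigtriangleup^{\flat}}
\newcommand{\Div}{\operatorname{div}^{\flat}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\pv}{\mathrm{p.v.}}
\newcommand{\1}{\mathbf{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

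\title[The Kohn Laplacian in flag domains]{A short proof of $L^{2}$-solvability for the Kohn Laplacian in flag domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R03 (Primary), 35H20, 42B20 (Secondary)}
\keywords{Kohn Laplacian, Heisenberg group, Dirichlet problem, Neumann problem, layer potentials}

\begin{document}

\begin{abstract}
Orponen and Villa used layer potentials to solve the $L^{2}$ Dirichlet and Neumann problems for the Kohn Laplacian in the flag domains $\{(x,y,t) : x < A(y)\}$, $A$ Lipschitz. We give a short proof of their theorem. Boundedness and jump relations are reduced to the planar Cauchy integral. Invertibility comes from a Rellich identity on a single band of vertical frequencies, followed by continuation in a spectral parameter, so the domain is never deformed. Their regularity and uniqueness theorems follow with little extra work.
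\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Dirichlet and Neumann problems}
On $\R^{3}$, consider the operators
\[ X = \partial_{x} - \tfrac{y}{2}\partial_{t}, \qquad Y = \partial_{y} + \tfrac{x}{2}\partial_{t}, \qquad \nabla = (X,Y), \qquad \Lap = X^{2} + Y^{2}. \]
A smooth solution of $\Lap u = 0$ will be called \emph{harmonic}. Throughout the paper $A \colon \R \to \R$ is an $L$-Lipschitz function, and
\[ \Omega = \Omega^{+} := \{(x,y,t) : x < A(y)\}, \qquad \Omega^{-} := \R^{3} \setminus \overline{\Omega}. \]
The set $\Omega$ is a \emph{flag domain}. We write $\sigma$ for the Euclidean surface measure on $\partial\Omega$, $\|\cdot\|_{p}$ for the norm of $L^{p}(\sigma)$, and $\nu$ for the inward horizontal unit normal. Let $G$ be the fundamental solution of $-\Lap$, and let ``$\cdot$'' be the Heisenberg product. For $P \notin \partial\Omega$, the single and double layer potentials are
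\[ \calS f(P) := \int G(Q^{-1} \cdot P) f(Q) \, d\sigma(Q), \qquad \calD f(P) := \int \langle \nabla G(P^{-1} \cdot Q), \nu(Q) \rangle f(Q) \, d\sigma(Q). \]
For $P \in \partial\Omega$, put
\begin{align*}
Df(P) & := \pv \int \langle \nabla G(P^{-1} \cdot Q), \nu(Q) \rangle f(Q) \, d\sigma(Q), \\
D^{t}f(P) & := \pv \int \langle \nabla G(Q^{-1} \cdot P), \nu(P) \rangle f(Q) \, d\sigma(Q).
\end{align*}
Principal values, non-tangential limits and the non-tangential maximal function $\calN_{\theta}$ refer to the Kor\'anyi metric; see Section \ref{s:prelim}. A superscript $\pm$ on a function denotes its non-tangential limit from $\Omega^{\pm}$. Implicit constants depend only on $L$, $p$ and $\theta$, unless stated otherwise.

The purpose of this paper is to reprove the following three results of Orponen and Villa \cite[Theorems 1.6--1.8]{OV}. The first describes the boundary values of the potentials. For $p \geq 3$, the symbol $\nabla \calS f$ means the integral obtained by differentiating the kernel.

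\begin{thm}\label{t:jump}
Let $1 < p < \infty$ and $f \in L^{p}(\sigma)$. The principal values $Df$, $D^{t}f$ and the limits $(\calD f)^{\pm}$, $(\nabla \calS f)^{\pm}$ exist $\sigma$ a.e., and
\[ (\calD f)^{\pm} = (\pm\tfrac{1}{2}I + D)f, \qquad \langle (\nabla \calS f)^{\pm}, \nu \rangle = (\mp\tfrac{1}{2}I + D^{t})f. \]
The tangential components of $(\nabla\calS f)^{+}$ and $(\nabla\calS f)^{-}$ agree. For $0 < \theta < 1$,
\[ \|\calN_{\theta}(\calD f)\|_{p} + \|\calN_{\theta}(\nabla \calS f)\|_{p} \lesssim \|f\|_{p}. \]
The operators $D$ and $D^{t}$ are bounded on $L^{p}(\sigma)$, and adjoint to each other on $L^{2}(\sigma)$.
\end{thm}

The second is proved in \cite{OV} for $\mu = \pm\tfrac{1}{2}$. Allowing other values of $\mu$ makes the proof easier.

\begin{thm}\label{t:invert}
For every real $\mu$ with $|\mu| \geq \tfrac{1}{2}$, the operators $\mu I + D$ and $\mu I + D^{t}$ are invertible on $L^{2}(\sigma)$, and their inverses have norm $\lesssim 1$. In particular, $\tfrac{1}{2}I \pm D$ and $\tfrac{1}{2}I \pm D^{t}$ are invertible.
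\end{thm}

The third is the main theorem. It is an immediate consequence of the previous two.

\begin{thm}\label{t:main}
Given $g,h \in L^{2}(\sigma)$, there are unique $f_{g},f_{h} \in L^{2}(\sigma)$ with $(\tfrac{1}{2}I + D)f_{g} = g$ and $(-\tfrac{1}{2}I + D^{t})f_{h} = h$. The functions $u := \calD f_{g}$ and $v := \calS f_{h}$ are harmonic in $\Omega$, the limits $u^{+}$ and $(\nabla v)^{+}$ exist $\sigma$ a.e., and
\[ u^{+} = g, \qquad \langle (\nabla v)^{+},\nu \rangle = h. \]
Moreover, $\|\calN_{\theta}u\|_{2} \lesssim \|g\|_{2}$ and $\|\calN_{\theta}(\nabla v)\|_{2} \lesssim \|h\|_{2}$ for $0 < \theta < 1$.
\end{thm}

The proof occupies Sections \ref{s:prelim}--\ref{s:invert}. It rests on three observations.

First, integrating $\nabla G$ along vertical lines gives exactly the planar Cauchy kernel. This reduces the principal values and the jump relations to their planar counterparts. At a non-zero vertical frequency, the kernel differs from a truncated Cauchy kernel by an integrable error, and this gives the $L^{2}$ bounds.

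Second, $D^{t}$ commutes with vertical translations, and dilations preserve the Lipschitz constant of $A$. So it suffices to consider densities whose vertical frequencies have size about $1$. On these, $\partial_{t}$ is bounded and invertible, and the extra term in the Rellich identity is controlled by the Cauchy--Schwarz inequality.

Third, a suitable combination of the interior and exterior Rellich identities bounds $\mu I + D^{t}$ from below for all $|\mu| \geq \tfrac{1}{2}$. Surjectivity then follows by moving $\mu$ in from infinity.

\subsection{The regularity problem}
The same tools recover \cite[Theorems 1.12, 1.13 and 1.15]{OV}. The space $L^{2}_{1,1/2}(\sigma)$, defined in Section \ref{s:single}, consists of functions with one horizontal tangential derivative and half a $t$-derivative in $L^{2}(\sigma)$.

\begin{thm}\label{t:single}
For $f \in L^{2}(\sigma)$, the non-tangential limits of $\calS f$ equal
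\[ Sf(P) := \int G(Q^{-1} \cdot P)f(Q) \, d\sigma(Q) \]
at $\sigma$ a.e. $P \in \partial\Omega$. The map $S \colon L^{2}(\sigma) \to L^{2}_{1,1/2}(\sigma)$ is an isomorphism, and $\|Sf\|_{1,1/2} \sim \|f\|_{2}$.
\end{thm}

\begin{thm}\label{t:reg}
Let $g \in L^{2}_{1,1/2}(\sigma)$. Then $u := \calS(S^{-1}g)$ is harmonic in $\Omega$, $u^{+} = g$, and $\|\calN_{\theta}(\nabla u)\|_{2} \lesssim \|g\|_{1,1/2}$. If also $g \in L^{2}(\sigma)$, then $u$ coincides in $\Omega$ with the solution $\calD f_{g}$ of Theorem \ref{t:main}, so that $\|\calN_{\theta}u\|_{2} \lesssim \|g\|_{2}$ as well.
\end{thm}

\subsection{Uniqueness in the Dirichlet problem}
For $P \in \partial\Omega$, write $u_{r}(P) := u(P \cdot (r,0,0))$. The next statement contains \cite[Theorem 1.17]{OV}, whose hypotheses are that $\sup_{r < 0}|u_{r}| \in L^{2}(\sigma)$ and that $u_{r} \to 0$ a.e.

\begin{thm}\label{t:unique}
Let $u$ be harmonic in $\Omega$. Suppose that $\|u_{r}\|_{2} \leq C(1 + |r|)$ for some $C$ and all $r < 0$, and that $\|u_{r}\|_{2} \to 0$ as $r \to 0^{-}$. Then $u \equiv 0$.
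\end{thm}

\subsection{Previous work}

\subsubsection{Elliptic and parabolic problems}
Layer potentials were developed for $C^{1}$ domains by Fabes, Jodeit and Rivi\`ere \cite{FJR}, and for Lipschitz domains by Verchota \cite{Ve}, who combined Rellich identities with the theorem of Coifman, McIntosh and Meyer \cite{CMM}. For the heat equation, see \cite{FR,Br,HL}. Taking the Fourier transform along a cylinder, and comparing with the elliptic kernel, is a familiar device in that theory.

The idea of varying $\mu$, rather than the domain, is due to Escauriaza, Fabes and Verchota \cite{EFV}, who used it for transmission problems. Hofmann, Lewis and Mitrea \cite{HLM} treated the caloric double layer potential for all real $|\mu| \geq \tfrac{1}{2}$. Section \ref{s:invert} adapts this idea to $\Lap$. The duality argument of Section \ref{s:unique} follows the classical pattern of \cite{FJR}.

\subsubsection{Sub-elliptic problems}
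Layer potentials for $\Lap$ on smooth boundaries appear in \cite{Je,RS,CGS}. The closest work is, of course, \cite{OV}. From it we take the formulation of the results, the parametrisation $\Gamma$ below, and the form of the Rellich identity. The vertical Fourier transform is used there too, and also by F\"assler and Orponen \cite{FO2}, who introduced $\Gamma$ to study singular integrals on flags. At a fixed vertical frequency, $\Lap$ becomes a magnetic Laplacian; Shen \cite{Sh} has proved uniform Rellich estimates for such operators in bounded Lipschitz domains.

The proof in \cite{OV} imports the Heisenberg singular integral theorems of \cite{FO1,FO2}, and obtains principal values through weak tangent planes. It develops a calculus of vertical multipliers, with Bessel function estimates. It proves surjectivity by flattening the boundary, which requires bounds for commutator-type operators. None of this is needed here, and no result of \cite{OV,FO1,FO2,EFV,HLM,Sh} is used. Beyond Folland's formula for $G$ and textbook analysis, we rely on the two classical theorems stated in Section \ref{s:classical}.

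\subsection{Open problems}
The argument depends on invariance under vertical translations. It therefore says nothing about the question in \cite{OV} concerning general intrinsic Lipschitz graphs. Nor do we address invertibility on $L^{p}(\sigma)$ for $p \neq 2$.

\section{Preliminaries}\label{s:prelim}

\subsection{The Heisenberg group}
Points of $\He = \R^{3}$ are written $P = (z,t)$, with $z = (x,y)$. The product, the Kor\'anyi norm and the metric are
\begin{gather*}
(z,t) \cdot (z',t') = \left(z + z', t + t' + \tfrac{1}{2}(xy' - yx')\right), \\
\|(z,t)\| = (|z|^{4} + 16t^{2})^{1/4}, \qquad d(P,Q) = \|Q^{-1} \cdot P\|.
\end{gather*}
Homogeneity refers to the dilations $\delta_{c}(z,t) = (cz,c^{2}t)$. The fields $X,Y$ are left-invariant. They commute with $T := \partial_{t} = [X,Y]$ and with the components of
\[ \nabla^{R} := (\partial_{x} + \tfrac{y}{2}\partial_{t}, \, \partial_{y} - \tfrac{x}{2}\partial_{t}). \]
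By Folland \cite{Fo}, $G(P) = (2\pi)^{-1}\|P\|^{-2}$. (The constant is the one for which $\nabla G$ has flux $-1$ through a vertical cylinder; compare Lemma \ref{l:vertical}.) Since $G$ is even in $z$ and in $t$,
\begin{equation}\label{e:right} \nabla G(P^{-1}) = -\nabla^{R}G(P). \end{equation}
Both $G$ and $\nabla^{R}G$ are harmonic away from $0$. Hence $\calS f$ and $\calD f$ are harmonic off $\partial\Omega$ for $f \in L^{2}(\sigma)$. All densities and potentials will be real-valued; complex data are handled by linearity.

\subsection{Surface measure, normal and tangent vectors}
Write $\Omega^{\pm} = U^{\pm} \times \R$ and $U = U^{+}$. Then $\sigma = \ell \times dt$, where $\ell$ is arc length on $\partial U$. With $J := \sqrt{1 + A'(y)^{2}} \sim 1$, the normal and the tangent are
\[ \nu = (-1,A')/J, \qquad \tau = (A',1)/J. \]
They do not depend on $t$. The vertical line over $z'$ meets the ball $B((z,t),\rho)$ in an interval of length $\tfrac{1}{2}(\rho^{4} - |z - z'|^{4})_{+}^{1/2}$. Hence $\sigma(B(P,\rho)) \sim \rho^{3}$ for $P \in \partial\Omega$. Summing over dyadic annuli gives, for $P \in \partial\Omega$ and $m > 3$,
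\begin{equation}\label{e:annuli}
\int_{B(P,\rho)} \frac{d\sigma(Q)}{d(P,Q)^{2}} \lesssim \rho, \qquad \int \frac{d\sigma(Q)}{(\rho + d(P,Q))^{m}} \lesssim_{m} \rho^{3 - m}.
\end{equation}
We parametrise $\partial\Omega$ by
\[ \Gamma(y,t) := (A(y),y,t + \Theta(y)), \qquad \Theta(y) := \int_{0}^{y} A - \tfrac{y}{2}A(y). \]
In these coordinates $d\sigma = J \, dy \, dt$. For $z = (A(y),y)$ and $z' = (A(y'),y')$, the group law gives
\begin{equation}\label{e:kappa}
\begin{gathered}
\Gamma(y',t')^{-1} \cdot \Gamma(y,t) = (z - z', t - t' + \kappa), \\
\kappa = \int_{y'}^{y} A - \tfrac{1}{2}(y - y')(A(y) + A(y')).
\end{gathered}
\end{equation}
This is the error in the trapezoidal rule, so $|\kappa| \leq L|z - z'|^{2}$.

\subsection{Non-tangential limits and slices}
For $P \in \partial\Omega$ and $0 < \theta < 1$, let
\[ V(P,\theta) := \{P' : \dist(P',\partial\Omega) > \theta \, d(P,P')\}, \qquad \calN_{\theta}F(P) := \sup_{V(P,\theta)} |F|. \]
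A non-tangential limit from $\Omega^{\pm}$ is a limit along $V(P,\theta) \cap \Omega^{\pm}$ for every $\theta$. The triangle inequality gives
\begin{equation}\label{e:cone}
d(P,P') + d(P,Q) \lesssim_{\theta} d(P',Q), \qquad P' \in V(P,\theta), \ Q \in \partial\Omega.
\end{equation}
Since $\dist((z,t),\partial\Omega) = \dist(z,\partial U)$ and $d((z,t),(z',t')) \geq |z - z'|$, the projection of $V(P,\theta)$ to the plane lies in the corresponding Euclidean approach region for $\partial U$.

The point $P \cdot (r,0,0) = (x + r,y,t - ry/2)$ lies in $\Omega^{+}$ if $r < 0$, and in $\Omega^{-}$ if $r > 0$. It is at distance $|r|$ from $P$, and belongs to $V(P,\theta_{0})$ with $\theta_{0} := (2 + 2L)^{-1}$. The \emph{slices} $F_{r}(P) := F(P \cdot (r,0,0))$, $P \in \partial\Omega$, satisfy
\begin{equation}\label{e:slices}
\partial_{r}F_{r} = (XF)_{r}, \qquad \int_{\He} F = \int_{\R} \int F_{r} \, \frac{d\sigma}{J} \, dr.
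\end{equation}

\subsection{Two classical theorems}\label{s:classical}
Let $k(z) := -z/(2\pi|z|^{2})$. For a function $h$ on $\partial U$, let
\[ \calC h(z) := \int k(z - z')h(z') \, d\ell(z'), \qquad z \notin \partial U. \]
For $z \in \partial U$, let $\calC_{\epsilon}h(z)$ be the same integral taken over $\{|z - z'| > \epsilon\}$. The first theorem consists of the $L^{2}$ bound for the Cauchy integral and the Plemelj formulae; see \cite{CMM}, \cite{Ve} or \cite{MC}.

\begin{thm}\label{t:CMM}
The operators $\calC_{\epsilon}$ are bounded on $L^{2}(\ell)$, with a bound depending only on $L$. If $h \in L^{2}(\ell)$, then at $\ell$ a.e. point the limit $\calC_{0}h := \lim_{\epsilon \to 0}\calC_{\epsilon}h$ exists, and $\calC h$ has the non-tangential limit $\mp\tfrac{1}{2}h\nu + \calC_{0}h$ from $U^{\pm}$.
\end{thm}

The second is the Calder\'on--Zygmund--Cotlar theorem; see \cite[Chapter I]{St} or \cite{NTV}. It holds on Ahlfors regular metric spaces, and we state it for $(\partial\Omega,d,\sigma)$.

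\begin{thm}\label{t:CZ}
Suppose that a kernel $N(P,Q)$ and its transpose both satisfy $|N(P,Q)| \lesssim d(P,Q)^{-3}$ and
\begin{equation}\label{e:standard}
|N(P,Q) - N(P',Q)| \lesssim \frac{d(P,P')}{d(P,Q)^{4}} \quad \text{whenever } d(P,P') \leq \tfrac{1}{2}d(P,Q).
\end{equation}
If the operators $N_{\epsilon}$ with kernels $N\1_{\{d > \epsilon\}}$ are uniformly bounded on $L^{2}(\sigma)$, then $f \mapsto \sup_{\epsilon}|N_{\epsilon}f|$ is bounded on $L^{p}(\sigma)$ for $1 < p < \infty$. The bound depends only on $p$ and on the constants in the hypotheses, including the regularity constant of $\sigma$.
\end{thm}

\section{Maximal functions}\label{s:max}

In this section and the next, $K$ is either $\nabla G$ or $\nabla^{R}G$. Explicitly,
\begin{equation}\label{e:K}
K(z,t) = -\frac{|z|^{2}z}{\pi\|(z,t)\|^{6}} \pm \tfrac{1}{2}(-y,x) \, TG(z,t).
\end{equation}
Let $K_{\epsilon} := K\1_{\{\|\cdot\| > \epsilon\}}$. For $P \notin \partial\Omega$ and $P \in \partial\Omega$ respectively, define
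\[ \calK f(P) := \int K(Q^{-1} \cdot P)f(Q) \, d\sigma(Q), \qquad \calK_{\epsilon}f(P) := \int K_{\epsilon}(Q^{-1} \cdot P)f(Q) \, d\sigma(Q). \]
By H\"older's inequality and \eqref{e:annuli}, these integrals converge absolutely for $f \in L^{p}(\sigma)$, $1 < p < \infty$.

\begin{lemma}\label{l:vertical}
Let $\phi(s) := 1 - \sqrt{1 - s^{4}}$, so that $d\phi$ is a probability measure on $(0,1]$. For $z \neq 0$,
\[ \int_{\R} K(z,t) \, dt = k(z), \qquad \int_{\R} K_{\epsilon}(z,t) \, dt = \int_{0}^{1} \1_{\{|z| > \epsilon s\}}k(z) \, d\phi(s). \]
\end{lemma}

\begin{proof}
The second term of \eqref{e:K} is odd in $t$ and contributes nothing. For the first term, use
\[ \int_{-b}^{b} \frac{dt}{(|z|^{4} + 16t^{2})^{3/2}} = \frac{2b}{|z|^{4}\sqrt{|z|^{4} + 16b^{2}}}. \]
Letting $b \to \infty$ gives the first formula, and also the second if $|z| \geq \epsilon$. If $|z| < \epsilon$, take $16b^{2} = \epsilon^{4} - |z|^{4}$. The truncation then removes the fraction $\sqrt{1 - |z|^{4}/\epsilon^{4}}$ of the integral, leaving $\phi(|z|/\epsilon)k(z)$.
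\end{proof}

\begin{proposition}\label{p:L2}
For all $\epsilon > 0$ and $f \in L^{2}(\sigma)$, we have $\|\calK_{\epsilon}f\|_{2} \lesssim \|f\|_{2}$.
\end{proposition}

\begin{proof}
We may assume that $f$ is bounded and compactly supported. Use the coordinates $\Gamma$ and take the Fourier transform in $t$. By \eqref{e:kappa}, at frequency $\lambda$ the operator $\calK_{\epsilon}$ acts on $L^{2}(\ell)$ with the kernel
\[ m_{\lambda}(z,z') = \int_{\R} e^{-i\lambda(t - \kappa)}K_{\epsilon}(\zeta,t) \, dt, \qquad \zeta := z - z'. \]
By Plancherel's theorem, it suffices to bound these planar operators uniformly in $\lambda \neq 0$. Put $\rho := |\lambda|^{-1/2}$. Homogeneity gives
\[ |K(\zeta,t)| \lesssim (|\zeta|^{2} + |t|)^{-3/2}, \qquad |TK(\zeta,t)| \lesssim (|\zeta|^{2} + |t|)^{-5/2}. \]
Since $|e^{is} - 1| \leq 2|s|^{1/4}$ and $|\kappa| \lesssim |\zeta|^{2}$,
\[ |m_{\lambda} - m_{0}| \lesssim |\lambda|^{1/4}\int_{\R} (|\zeta|^{2} + |t|)^{-5/4} \, dt \lesssim \rho^{-1/2}|\zeta|^{-1/2}. \]
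Also, $t \mapsto K_{\epsilon}(\zeta,t)$ has total variation $\lesssim |\zeta|^{-3}$, counting its at most two jumps. An integration by parts gives $|m_{\lambda}| \lesssim \rho^{2}|\zeta|^{-3}$. Thus
\[ \left|m_{\lambda} - \1_{\{|\zeta| \leq \rho\}}m_{0}\right| \lesssim \min\{\rho^{-1/2}|\zeta|^{-1/2}, \rho^{2}|\zeta|^{-3}\}. \]
The right side has $\ell$-integral $\lesssim 1$ in each variable, so Schur's test applies to the difference. By Lemma \ref{l:vertical}, the operator with kernel $\1_{\{|\zeta| \leq \rho\}}m_{0}$ is
\[ \int_{\{\epsilon s < \rho\}} (\calC_{\epsilon s} - \calC_{\rho}) \, d\phi(s), \]
which has norm $\lesssim 1$ by Theorem \ref{t:CMM}.
\end{proof}

\begin{cor}\label{c:max}
For $1 < p < \infty$ and $0 < \theta < 1$,
\[ \big\|\sup_{\epsilon}|\calK_{\epsilon}f|\big\|_{p} + \|\calN_{\theta}(\calK f)\|_{p} \lesssim \|f\|_{p}. \]
\end{cor}

\begin{proof}
The kernel $K(Q^{-1} \cdot P)$ satisfies \eqref{e:standard} for all $P,P',Q \in \He$. Indeed, by homogeneity we may assume $d(P,Q) = 1$. Then apply the mean value theorem to $\xi \mapsto K(Q^{-1} \cdot P \cdot \xi)$ on the convex set $\{\|\xi\| \leq \tfrac{1}{2}\}$, where the Euclidean norm of $\xi$ is $\lesssim \|\xi\|$. The transposed kernel is covered by \eqref{e:right}. Theorem \ref{t:CZ} now bounds the first term.

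For $P' \in V(P,\theta)$, take $\epsilon := 2d(P,P')$. Using \eqref{e:cone} when $d(P,Q) \leq \epsilon$, and \eqref{e:standard} otherwise, we get
\[ |\calK f(P') - \calK_{\epsilon}f(P)| \lesssim \int \frac{\epsilon \, |f(Q)|}{(\epsilon + d(P,Q))^{4}} \, d\sigma(Q) \lesssim Mf(P). \]
Here $M$ is the Hardy--Littlewood maximal operator of $\sigma$, which is bounded on $L^{p}(\sigma)$.
\end{proof}

\section{Boundary behaviour of the layer potentials}\label{s:jump}

\begin{proposition}\label{p:jump}
Let $f \in L^{p}(\sigma)$, $1 < p < \infty$. At $\sigma$ a.e. point, $\calK_{0}f := \lim_{\epsilon \to 0}\calK_{\epsilon}f$ exists, and
\begin{equation}\label{e:jump} (\calK f)^{\pm} = \mp\tfrac{1}{2}f\nu + \calK_{0}f. \end{equation}
\end{proposition}

\begin{proof}
By Corollary \ref{c:max}, the functions for which the assertion holds form a closed subspace of $L^{p}(\sigma)$. So we may assume that $f \in C^{\infty}_{c}(\He)$. Take an integer $n$ with $\spt f \subset \{|z| < n\}$. Let $h := \1_{\{|z| < n\}}$, regarded both as a function on $\partial U$ and as a $t$-independent function on $\partial\Omega$. Lemma \ref{l:vertical} gives
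\[ \calK h(z,t) = \calC h(z), \qquad \calK_{\epsilon}h(z,t) = \int_{0}^{1}\calC_{\epsilon s}h(z) \, d\phi(s). \]
By Theorem \ref{t:CMM}, the assertion holds for $h$ at a.e. $P = (z,t)$. Fix such a point with $|z| < n$, and put $F := f - f(P)h$.

The function $F$ is bounded, vanishes outside a vertical cylinder, and is $O(d(P,Q))$ as $Q \to P$. Therefore $Q \mapsto |F(Q)|d(P,Q)^{-3}$ is $\sigma$-integrable: near $P$ by \eqref{e:annuli}, and at infinity because it decays like $|t|^{-3/2}$ along the cylinder. By \eqref{e:cone} and dominated convergence, $\calK_{0}F(P)$ and $(\calK F)^{\pm}(P)$ exist and are equal. Since $f = F + f(P)h$, this proves the assertion for $f$ at $P$. Now let $n \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:jump}]
For $K = \nabla G$ we have $\nabla\calS f = \calK f$ and $D^{t}f = \langle \calK_{0}f,\nu \rangle$. Take the normal and tangential components of \eqref{e:jump}. For $K = \nabla^{R}G$, formula \eqref{e:right} gives $\calD f = -\sum_{i = 1}^{2}[\calK(f\nu_{i})]_{i}$, and likewise for $D$ and $\calK_{0}$. Apply \eqref{e:jump} to $f\nu_{1}$ and $f\nu_{2}$. All the bounds follow from Corollary \ref{c:max}. Finally, the truncations of $D$ and $D^{t}$ are adjoint to each other, and they converge strongly on $L^{2}(\sigma)$ by dominated convergence.
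\end{proof}

We also need the boundary values of $\calS f$ for $f \in L^{2}(\sigma)$. Split the kernel of $S$ at distance $1$. By \eqref{e:annuli}, Schur's test applies to the near part and the Cauchy--Schwarz inequality to the far part. So $Sf$ converges absolutely a.e., and $S \colon L^{2}(\sigma) \to L^{2}(\sigma) + L^{\infty}(\sigma)$ is bounded. By \eqref{e:cone} and dominated convergence, $(\calS f)^{\pm} = Sf$ a.e. Integrating in $r$ with \eqref{e:slices} then gives
\begin{equation}\label{e:lip}
\|(\calS f)_{r} - Sf\|_{2} \leq |r| \, \|\calN_{\theta_{0}}(\nabla\calS f)\|_{2} \lesssim |r| \, \|f\|_{2}.
\end{equation}

\section{The divergence theorem and three identities}\label{s:div}

\begin{definition}
A function $u$ on $\Omega^{\pm}$ is \emph{admissible with constant $C$} if $u$ and $\nabla u$ are continuous there, the slices satisfy
\[ \|u_{r}\|_{2} \leq C(1 + |r|)^{-1}, \qquad \|(\nabla u)_{r}\|_{2} \leq C(1 + |r|)^{-2}, \]
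and $u_{r}$ and $(\nabla u)_{r}$ converge in $L^{2}(\sigma)$ as $r \to 0^{\mp}$. The limits are the \emph{boundary values} of $u$ and $\nabla u$.
\end{definition}

By \eqref{e:slices}, such $u$ and $\nabla u$ have $L^{2}(\Omega^{\pm})$ norms $\lesssim C$.

\begin{lemma}\label{l:adm}
Suppose that $f = T\tilde{f}$ with $f,\tilde{f} \in L^{2}(\sigma)$. Then $u := \calS f$ is admissible in $\Omega^{+}$ and in $\Omega^{-}$, with constant $\lesssim \|f\|_{2} + \|\tilde{f}\|_{2}$. The boundary values are $Sf$ and $(\nabla\calS f)^{\pm}$.
\end{lemma}

\begin{proof}
Integration by parts in $t$ gives $u(P) = \int TG(Q^{-1} \cdot P)\tilde{f}(Q) \, d\sigma(Q)$. The kernels $TG$ and $\nabla TG$ are homogeneous of degrees $-4$ and $-5$. By \eqref{e:cone}, \eqref{e:annuli} and Schur's test,
\[ \|u_{r}\|_{2} \lesssim |r|^{-1}\|\tilde{f}\|_{2}, \qquad \|(\nabla u)_{r}\|_{2} \lesssim |r|^{-2}\|\tilde{f}\|_{2}. \]
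This settles $|r| \geq 1$. For $|r| \leq 1$, \eqref{e:lip} gives $\|u_{r}\|_{2} \lesssim \|u_{1}\|_{2} + \|f\|_{2}$, and also $u_{r} \to Sf$. Finally, $|(\nabla u)_{r}| \leq \calN_{\theta_{0}}(\nabla u)$, so Theorem \ref{t:jump} gives the bound for $(\nabla u)_{r}$ and its convergence.
\end{proof}

\begin{lemma}\label{l:identities}
Let $u$ be admissible and harmonic in $\Omega^{\pm}$. Let $a = \langle \nabla u,\nu \rangle$ and $b = \langle \nabla u,\tau \rangle$ be the components of the boundary value of $\nabla u$. Then
\begin{align}
\label{e:green} \int_{\Omega^{\pm}} |\nabla u|^{2} & = \mp\int ua \, d\sigma, \\
\label{e:trace} 2\int_{\Omega^{\pm}} u \, Xu & = \pm\int u^{2} \, \frac{d\sigma}{J}.
\end{align}
If moreover $Tu \in L^{2}(\Omega^{\pm})$, then
\begin{equation}\label{e:rellich}
2\int_{\Omega^{\pm}} Yu \, Tu = \mp\int (a^{2} - 2A'ab - b^{2}) \, \frac{d\sigma}{J}.
\end{equation}
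\end{lemma}

\begin{proof}
For $Z = (Z_{1},Z_{2})$, write $\Div Z := XZ_{1} + YZ_{2}$. This is the Euclidean divergence of $Z_{1}X + Z_{2}Y$. Suppose that $Z$ is smooth, that $Z$ and $\Div Z$ are in $L^{1}(\Omega^{\pm})$, and that the slices $Z_{r}$ converge in $L^{1}(\sigma)$ as $r \to 0^{\mp}$. Then
\begin{equation}\label{e:div} \int_{\Omega^{\pm}} \Div Z = \mp\int \langle Z,\nu \rangle \, d\sigma. \end{equation}
To see this, fix $\eta \in C^{\infty}_{c}(\He)$ equal to $1$ near $0$, and put $\eta_{R} := \eta \circ \delta_{1/R}$, so that $|\nabla\eta_{R}| \lesssim_{\eta} R^{-1}$. Apply the Euclidean divergence theorem to $\eta_{R}(Z_{1}X + Z_{2}Y)$ in the Lipschitz domain $\Omega^{\pm} \cdot (r,0,0)$, with $\mp r > 0$. The map $P \mapsto P \cdot (r,0,0)$ preserves the surface measure and the Euclidean normal $(\nu,0)$. Let $R \to \infty$, and then $r \to 0$.

Now apply \eqref{e:div} to the three fields
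\[ u\nabla u, \qquad (u^{2},0), \qquad (|\nabla u|^{2},0) - 2Xu \, \nabla u. \]
Since $\Lap u = 0$, their divergences are $|\nabla u|^{2}$, $2u \, Xu$ and $2Yu \, [X,Y]u = 2Yu \, Tu$. On the boundary $Xu = (-a + A'b)/J$, so their normal components are $ua$, $-u^{2}/J$ and $(a^{2} - 2A'ab - b^{2})/J$.
\end{proof}

\section{The operators $\mu I + D^{t}$ are invertible}\label{s:invert}

\subsection{Reduction to one frequency band}\label{s:bands}
For $j \in \Z$, let $H_{j}$ be the space of those $f \in L^{2}(\sigma)$ whose Fourier transform in $t$ vanishes outside $\{4^{j} \leq |\lambda| < 4^{j + 1}\}$. Then $L^{2}(\sigma) = \bigoplus_{j} H_{j}$. The orthogonal projection $\Pi_{j}$ onto $H_{j}$ is a strong limit of convolutions in $t$ with integrable functions. So it commutes with every bounded operator that commutes with vertical translations. In particular, $D^{t}H_{j} \subset H_{j}$.

The dilation $\delta_{c}$ maps $\Omega$ to the flag domain of the $L$-Lipschitz function $cA(\cdot/c)$. The map $f \mapsto f \circ \delta_{1/c}$ multiplies $L^{2}$ norms by $c^{3/2}$, and intertwines the operators $D^{t}$ of the two domains. For $c = 2^{j}$, it takes $H_{j}$ to the space $H_{0}$ of the new domain. Consequently, a lower bound for $\mu I + D^{t}$ on $H_{0}$, valid for all $L$-Lipschitz functions $A$, implies the same bound on $L^{2}(\sigma)$.

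\subsection{The lower bound}
Fix $f \in H_{0}$ with $\|f\|_{2} = 1$. Write
\[ u := \calS f, \qquad a_{\pm} := (\mp\tfrac{1}{2}I + D^{t})f, \qquad b := \langle (\nabla u)^{\pm},\tau \rangle, \qquad E_{\pm} := \int_{\Omega^{\pm}}|\nabla u|^{2}. \]
By Theorem \ref{t:jump}, $a_{\pm}$ are the normal derivatives of $u$, and $b$ is the same on both sides. Note that $a_{-} - a_{+} = f$.

The operator $T$ is bounded and invertible on $H_{0}$. So Lemma \ref{l:adm} applies both to $u$ and to $Tu = \calS(Tf)$. Together with Theorem \ref{t:jump}, it gives
\begin{equation}\label{e:bounded}
\|Sf\|_{2} + \|a_{\pm}\|_{2} + \|b\|_{2} + \|u\|_{L^{2}(\He)} + \|Tu\|_{L^{2}(\He)} \lesssim 1.
\end{equation}
By Lemma \ref{l:identities} and the Cauchy--Schwarz inequality, for either sign,
\begin{gather}
\label{e:A} E_{\pm} = \mp\int a_{\pm} \, Sf \, d\sigma \lesssim \|Sf\|_{2}, \\
\label{e:B} \|Sf\|_{2}^{2} \lesssim E_{\pm}^{1/2}, \\
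\label{e:C} \left|\int (a_{\pm}^{2} - 2A'a_{\pm}b - b^{2}) \, \frac{d\sigma}{J}\right| \lesssim E_{\pm}^{1/2} \lesssim \|Sf\|_{2}^{1/2}.
\end{gather}

\begin{lemma}\label{l:tangential}
With this notation, $\|b\|_{2} + \|Sf\|_{2} \sim 1$.
\end{lemma}

\begin{proof}
The upper bound is in \eqref{e:bounded}. By \eqref{e:bounded} and \eqref{e:C}, $\|a_{\pm}\|_{2}^{2} \lesssim \|b\|_{2} + \|Sf\|_{2}^{1/2}$. Since $\|a_{-} - a_{+}\|_{2} = 1$, the lower bound follows.
\end{proof}

\begin{proposition}\label{p:lower}
There is $c_{0} = c_{0}(L) > 0$ such that $\|(\mu I + D^{t})f\|_{2} \geq c_{0}\|f\|_{2}$ for all $f \in L^{2}(\sigma)$ and all real $\mu$ with $|\mu| \geq \tfrac{1}{2}$.
\end{proposition}

\begin{proof}
By Section \ref{s:bands}, we may take $f \in H_{0}$ with $\|f\|_{2} = 1$. The claim is trivial for $|\mu| \geq \|D^{t}\| + 1$, so assume $|\mu| \lesssim 1$. Put $\alpha := \mu + \tfrac{1}{2}$ and $\beta := \mu - \tfrac{1}{2}$. Then $\alpha - \beta = 1$, $\alpha\beta \geq 0$, and $\max\{|\alpha|,|\beta|\} \geq 1$. Let
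\[ h := (\mu I + D^{t})f = \alpha a_{-} - \beta a_{+}, \qquad \gamma := \|h\|_{2} \lesssim 1. \]
We show that $Sf$ and $b$ are both small when $\gamma$ is small.

By \eqref{e:A}, $\alpha E_{-} + \beta E_{+} = \int h \, Sf \, d\sigma$. The two terms on the left cannot have opposite signs, so $\min\{E_{+},E_{-}\} \lesssim \gamma$. Then \eqref{e:B} gives
\[ \|Sf\|_{2} \lesssim \gamma^{1/4}. \]
Next, take $\alpha$ times the exterior integral in \eqref{e:C}, and subtract $\beta$ times the interior one. Since $\alpha - \beta = 1$, we have the identity
\[ \alpha a_{-}^{2} - \beta a_{+}^{2} = (\alpha a_{-} - \beta a_{+})^{2} - \alpha\beta(a_{-} - a_{+})^{2} = h^{2} - \alpha\beta f^{2}. \]
The result is therefore
\[ \left|\int (h^{2} - 2A'hb - \alpha\beta f^{2} - b^{2}) \, \frac{d\sigma}{J}\right| \lesssim \gamma^{1/8}. \]
The two terms containing $h$ contribute $O(\gamma)$, and $\alpha\beta \geq 0$. Hence $\|b\|_{2}^{2} \lesssim \gamma^{1/8}$. Lemma \ref{l:tangential} now gives $1 \lesssim \gamma^{1/16}$.
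\end{proof}

\subsection{Surjectivity}

\begin{proof}[Proof of Theorem \ref{t:invert}]
The operator $\mu I + D^{t}$ is invertible when $|\mu| > \|D^{t}\|$. If it is invertible for some $|\mu| \geq \tfrac{1}{2}$, then its inverse has norm at most $1/c_{0}$ by Proposition \ref{p:lower}. A Neumann series then inverts $\mu'I + D^{t}$ whenever $|\mu' - \mu| < c_{0}$. Finitely many such steps reach any point of $[\tfrac{1}{2},\infty)$ or $(-\infty,-\tfrac{1}{2}]$. Taking adjoints gives the claim for $\mu I + D$.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\section{Invertibility of the single layer potential}\label{s:single}

As in \cite{OV}, let $L^{2}_{1,1/2}(\R^{2})$ be the space of tempered distributions $g$ with $\hat{g} \in L^{1}_{\mathrm{loc}}$ and
\[ \|g\|_{1,1/2}^{2} := \iint (|\xi| + |\lambda|^{1/2})^{2}|\hat{g}(\xi,\lambda)|^{2} \, d\xi \, d\lambda < \infty. \]
The reciprocal of the weight is locally integrable. So this is a Hilbert space, continuously embedded in $L^{2} + L^{\infty}$. The space $L^{2}_{1,1/2}(\sigma)$ consists of the functions $g$ on $\partial\Omega$ with $g \circ \Gamma \in L^{2}_{1,1/2}(\R^{2})$, and carries the norm of $g \circ \Gamma$. The first assertion of Theorem \ref{t:single} was proved at the end of Section \ref{s:jump}.

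\subsection{The two-sided bound}
Let $f \in H_{0}$, and keep the notation of Section \ref{s:invert}. The operator $S\Pi_{0}$ is bounded on $L^{2}(\sigma)$ by \eqref{e:bounded}, and it commutes with vertical translations. Hence $Sf \in H_{0}$. The chain rule gives
\[ \partial_{y}(u_{r} \circ \Gamma) = \big(A'(Xu)_{r} + (Yu)_{r} - r(Tu)_{r}\big) \circ \Gamma. \]
Both $u$ and $Tu$ are admissible, so letting $r \to 0$ yields $\partial_{y}(Sf \circ \Gamma) = (Jb) \circ \Gamma$. Composition with $\Gamma$ preserves the vertical frequency band. By Lemma \ref{l:tangential},
\[ \|Sf\|_{1,1/2} \sim \|b\|_{2} + \|Sf\|_{2} \sim \|f\|_{2}. \]
Under $f \mapsto f \circ \delta_{1/c}$, both $\|Sf\|_{1,1/2}$ and $\|f\|_{2}$ are multiplied by $c^{3/2}$. So the estimate holds on every $H_{j}$, and $SH_{j} \subset H_{j}$. The spaces $SH_{j}$ are therefore orthogonal in $L^{2}_{1,1/2}(\sigma)$, and $\|Sf\|_{1,1/2} \sim \|f\|_{2}$ holds for finite sums $f = \sum f_{j}$ with $f_{j} \in H_{j}$. It extends to all $f \in L^{2}(\sigma)$, because $S$ is continuous into $L^{2} + L^{\infty}$ and $L^{2}_{1,1/2}(\sigma)$ is complete. In particular, $S$ has closed range.

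\subsection{The range is dense}
The solution of the Neumann problem lets us sweep a volume potential onto the boundary. In the next lemma and in Section \ref{s:unique}, constants may also depend on $A$ and on the test function $\psi$.

\begin{lemma}\label{l:sweep}
Let $\psi \in C^{\infty}_{c}(\He)$, fix a sign, and put
\[ v(P) := \int_{\Omega^{\pm}} G(Q^{-1} \cdot P) \, T\psi(Q) \, dQ. \]
Then $v$ is admissible in both $\Omega^{+}$ and $\Omega^{-}$. Moreover, $v|_{\partial\Omega} = Sf$ for some $f = T\tilde{f}$ with $f,\tilde{f} \in L^{2}(\sigma)$.
\end{lemma}

\begin{proof}
We treat the sign $+$; the other case is symmetric. Let $\tilde{v}$ be the same potential with $\psi$ in place of $T\psi$. Since $\Omega^{+}$ is a union of vertical lines, $v = T\tilde{v}$. The kernels $G$ and $\nabla G$ are locally integrable, so $v$, $\nabla v$ and $\nabla\tilde{v}$ are continuous on $\He$. At infinity they are $O(\|P\|^{-4})$, $O(\|P\|^{-5})$ and $O(\|P\|^{-3})$, respectively. By \eqref{e:cone} and \eqref{e:annuli}, $v$ is admissible on both sides, and $\nabla\tilde{v} \in L^{2}(\sigma)$.

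Using Theorem \ref{t:invert}, define
\[ f := (\tfrac{1}{2}I + D^{t})^{-1}\langle \nabla v,\nu \rangle, \qquad \tilde{f} := (\tfrac{1}{2}I + D^{t})^{-1}\langle \nabla\tilde{v},\nu \rangle. \]
The inverse commutes with vertical translations, so $f = T\tilde{f}$. By Lemma \ref{l:adm} and Theorem \ref{t:jump}, the function $w := v - \calS f$ is admissible and harmonic in $\Omega^{-}$, with vanishing normal derivative. Now \eqref{e:green} gives $\nabla w = 0$ in $\Omega^{-}$. So $w_{r}$ does not depend on $r > 0$. It tends to $0$ as $r \to \infty$, and hence $w = 0$ in $\Omega^{-}$. Take boundary values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:single}]
It remains to show that the range of $S$ is dense. Let $\varphi \in C^{\infty}_{c}(\He)$, and take $\psi := -\Lap\varphi$. The two potentials of Lemma \ref{l:sweep} add up to $T\varphi$. So $T\varphi|_{\partial\Omega}$ lies in the range of $S$.

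Given $g \in C^{\infty}_{c}(\R^{2})$, let $\Theta_{n}$ be mollifications of the locally Lipschitz function $\Theta$, and put
\[ \varphi_{n}(x,y,t) := \chi(x)g(y,t - \Theta_{n}(y)). \]
Here $\chi \in C^{\infty}_{c}(\R)$ satisfies $\chi(A(y)) = 1$ whenever $g(y,\cdot) \not\equiv 0$. Then
\[ (T\varphi_{n})(\Gamma(y,t)) = (\partial_{t}g)(y,t + \Theta(y) - \Theta_{n}(y)). \]
These functions converge to $\partial_{t}g$ in $W^{1,2}(\R^{2})$, hence in $L^{2}_{1,1/2}(\R^{2})$. Finally, the functions $\partial_{t}g$ are dense in $L^{2}_{1,1/2}(\R^{2})$. Indeed, if $h$ is orthogonal to all of them, then $\lambda(|\xi| + |\lambda|^{1/2})^{2}\hat{h} = 0$, and so $h = 0$.
\end{proof}

\section{Uniqueness in the Dirichlet problem}\label{s:unique}

\begin{proof}[Proof of Theorem \ref{t:unique}]
Fix $\psi \in C^{\infty}_{c}(\Omega)$. Take $v$ and $f$ from Lemma \ref{l:sweep} with the sign $+$, and put $w := v - \calS f$ in $\Omega$. This function is smooth and admissible, it satisfies $-\Lap w = T\psi$, and its boundary value is zero. By \eqref{e:slices}, $\|w_{r}\|_{2} \lesssim |r|$.

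Mollify the indicator of $\{A(y) - x > 2\epsilon\} \subset \R^{2}$ at scale $\epsilon/(2 + 2L)$. This gives a smooth $t$-independent function $\chi_{\epsilon}$ with $|\nabla\chi_{\epsilon}| \lesssim \epsilon^{-1}$ and $|\Lap\chi_{\epsilon}| \lesssim \epsilon^{-2}$. It equals $0$ where $A(y) - x < \epsilon$, and $1$ where $A(y) - x > 3\epsilon$. Let $\eta_{R}$ be as in Section \ref{s:div}. Since $u$ is harmonic,
\[ \int_{\Omega} u \, \Lap(\eta_{R}\chi_{\epsilon}w) = 0. \]
For fixed $\epsilon$ and large $R$, the terms in which a derivative falls on $\eta_{R}$ are bounded, using \eqref{e:slices}, by a constant times
\[ \int_{-CR}^{0} (1 + |r|)\left[\frac{1}{R(1 + |r|)^{2}} + \frac{1}{R^{2}(1 + |r|)}\right] dr \lesssim \frac{\log R}{R}. \]
Let $R \to \infty$. If $\epsilon$ is so small that $\chi_{\epsilon} = 1$ on $\spt\psi$, we obtain
\[ \left|\int_{\Omega} u \, T\psi\right| = \left|\int_{\Omega} u\left(2\langle \nabla\chi_{\epsilon},\nabla w \rangle + w\Lap\chi_{\epsilon}\right)\right| \lesssim \frac{1}{\epsilon}\int_{-3\epsilon}^{-\epsilon}\|u_{r}\|_{2} \, dr. \]
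The right side tends to $0$ as $\epsilon \to 0$. Since $\psi$ was arbitrary, $Tu = 0$. Each slice $u_{r}$ is thus independent of $t$ and belongs to $L^{2}(\sigma)$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
The first assertion follows from Theorems \ref{t:jump} and \ref{t:single}. Suppose that also $g \in L^{2}(\sigma)$. By \eqref{e:lip}, $\|u_{r} - g\|_{2} \lesssim |r| \, \|g\|_{1,1/2}$. By Theorem \ref{t:main} and dominated convergence, the slices $(\calD f_{g})_{r}$ are bounded in $L^{2}(\sigma)$ and converge to $g$ as $r \to 0^{-}$. Theorem \ref{t:unique}, applied to $u - \calD f_{g}$, shows that the two solutions coincide.
\end{proof}

\end{document}
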